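\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Bisections by Hyperplane Arrangements:\\ from Equivariant Maps back to Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Equivariant maps as a source of counterexamples}

Theorems on partitions of measures are usually proved by showing that a counterexample would produce an equivariant map which cannot exist. To learn whether such a theorem is sharp, one has to answer two further questions.

\begin{enumerate}
\item[($Q_1$)] For which values of the parameters does the equivariant map exist?
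\item[($Q_2$)] If it exists, can it be replaced by one that comes from measures?
\end{enumerate}

\noindent Blagojevi\'c, Vre\'cica and \v{Z}ivaljevi\'c \cite{BVZ} treated ($Q_1$) as a problem of explicit computation and worked it out for partitions by $4$-fans. The difficulty in ($Q_2$) is that maps coming from measures are very special, and in general cannot even approximate a given equivariant map. For Tverberg-type problems the analogue of ($Q_2$) was answered by Mabillard and Wagner \cite{MW}. For equipartitions by hyperplanes, counterexamples were found recently by Sober\'on \cite{Sob} and Frick \cite{Frick}.

\bigskip

\noindent\textbf{This paper:} We study the largest number $m(d,k)$ of measures in $\R^d$ that can always be bisected by the chessboard colouring of $k$ hyperplanes (Problem~\ref{prob:main}). Langerman conjectured that $m(d,k)=dk$. We show that for $j\geq(5dk+10)/6$ measures the answer to ($Q_2$) is yes, so that the geometric problem is \emph{equivalent} to the equivariant one (Theorem~\ref{thm:equiv}). Combined with calculations for ($Q_1$), this gives the following (Theorem~\ref{thm:main}).

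\begin{itemize}
\item For $k\geq2$, $m(d,k)=dk$ if and only if $d$ is a power of $2$. This decides the conjecture for every pair $(d,k)$.
\item In every odd dimension $d\geq3$ the deficit $dk-m(d,k)$ grows linearly with $k$.
\item $m(2^a+1,k)=2^ak+1$ for all $a\geq3$ and all $k$.
\end{itemize}

\noindent In the Appendix we also decide all cases of the related conjecture of Sober\'on and Takahashi on parallel hyperplanes (Theorem~\ref{thm:parallel}).

\subsection{Vanishing obstructions and superpositions}

Our starting point is the way equivariant maps are shown to exist in \cite{BVZ}. The obstruction is read off from one explicit map in general position, it lies in a group of coinvariants, and the transfer forces it to be a torsion element. This is carried out in Section~\ref{sec:top}. Section~\ref{sec:odd} gives better maps in odd dimensions.

The return to measures takes two steps. First we place most of the measures on the moment curve and show that the obstructions still vanish on the set of colourings which bisect them (Section~\ref{sec:lef}). This is modelled on the Lefschetz hyperplane theorem. Then we perturb these measures so that the exact places where they are cut encode the whole arrangement, and we let the remaining measures read this code (Section~\ref{sec:real}). The coding, and the majority vote that corrects its errors, are borrowed from Kolmogorov's superposition theorem \cite{Kol}.

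\section{The motivating problem}

\subsection{Bisection of measures by arrangements}

Let $S^d$ be the unit sphere in the space of affine functions on $\R^d$. A \emph{colouring} is a function
\[
s=\sgn(u_1\cdots u_k),\qquad u_1,\dots,u_k\in S^d .
\]
Two colourings are identified if they agree outside a finite union of hyperplanes. Constant $u_i$ are allowed, so these are the chessboard colourings of arrangements of at most $k$ hyperplanes.

A \emph{mass} is a Borel probability measure on $\R^d$ that vanishes on every hyperplane. A \emph{charge} is a real linear combination of masses. For a charge $\mu$ put $F_\mu(s)=\int s\,d\mu$. The colouring $s$ \emph{bisects} $\mu$ if $F_\mu(s)=0$.

\begin{problem}[\cite{BPS}, \cite{HK}, \cite{BBKK}]\label{prob:main}
Find the largest number $m(d,k)$ such that any $m(d,k)$ masses in $\R^d$ are bisected by a common colouring. In particular, for which pairs $(d,k)$ is $m(d,k)=dk$?
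\end{problem}

Masses concentrated near points in general position show that $m(d,k)\leq dk$. Equality holds for $k=1$ by the ham sandwich theorem and for $d=1$ by necklace splitting. Langerman's conjecture appears in the paper of Barba, Pilz and Schnider \cite{BPS}, who proved it for $d=k=2$. Hubard and Karasev \cite{HK} proved it whenever $d$ is a power of $2$. Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev and Kliem \cite{BBKK} showed that $m(2^a+\ell,k)\geq2^ak+\ell$ for odd $k$ and $0\leq\ell<2^a$.

The closest earlier work is that of Hubard and Sober\'on \cite{HS}. They derive the known cases of the conjecture from one parity condition. They also show that this condition is sometimes necessary, so that the conjecture is false in general. As far as we know, the set of pairs for which it holds had not been determined, and no deficit growing linearly with $k$ was known.

\subsection{The configuration space / test map scheme}

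From now on $d\geq2$. Let $X=X_{d,k}$ be the set of colourings, with the quotient topology from $(S^d)^k$ and the free involution $s\mapsto-s$. Equivariant maps are called \emph{odd}. By dominated convergence each $F_\mu$ is a continuous odd function on $X$.

\begin{proposition}\label{prop:basic}
(A) If there is no odd map $X\to S^{j-1}$, then $m(d,k)\geq j$.

(B) If masses $\mu_l$ converge weakly to a mass $\mu$, then $F_{\mu_l}\to F_\mu$ uniformly.

(C) Let $Z\subset X$ be closed. Suppose that one mass $\mu$ and $j-1$ charges have no common bisecting colouring in $Z$. Then the same is true of some $j$ masses with smooth, compactly supported densities.
\end{proposition}

\begin{proof}
(A) If $\mu_1,\dots,\mu_j$ cannot be bisected, normalize $(F_{\mu_1},\dots,F_{\mu_j})$.

(B) Take a convergent sequence in $(S^d)^k$, with colourings $s_l\to s$. On a compact set avoiding the limit hyperplanes we have $s_l=s$ for large $l$. The interior of such a set can have $\mu$-measure arbitrarily close to $1$, and $s$ is continuous $\mu$-almost everywhere. Hence $F_{\mu_l}(s_l)\to F_\mu(s)$, and compactness gives the claim.

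(C) By (B) we can make all densities smooth and compactly supported, and the density of $\mu$ positive on the supports of the others, without creating a common zero in $Z$. Now add a large multiple of $\mu$ to each charge and normalize.
\end{proof}

\begin{problem}\label{prob:equiv}
For which $j$ is there an odd map $X_{d,k}\to S^{j-1}$? Does the existence of such a map imply $m(d,k)<j$?
\end{problem}

\section{Topological preliminaries}

\subsection{The space of colourings}

Two tuples $(u_i)$ and $(u_i')$ give the same colouring exactly when $\prod u_iu_i'\geq0$ on $\R^d$. This is a closed semialgebraic equivalence relation on a compact set, so the quotient $X$ is a compact semialgebraic space \cite{Bru}. So is $\bar X=X/\pm$; a bar will always denote the quotient by the involution. Thus $X$ has an invariant triangulation compatible with any finite family of invariant semialgebraic subsets, and equivariant obstruction theory \cite[Section II.3]{tD} applies.

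The relation is generated by permutations, by changing the signs of two entries, and by replacing a pair $(v,\pm v)$ with $(v',\pm v')$. Hence every odd map $S^d\to S^d$ induces an odd map $X\to X$.

A point of $\bar X$ is described by the set $S\subset\R P^d$ of classes which occur an odd number of times among the $[u_i]$. Here $|S|\leq k$ and $|S|\equiv k \pmod 2$. The part of $\bar X$ with $|S|=l$ is the space of unordered configurations of $l$ points in $\R P^d$. The \emph{top stratum} $B$, given by $|S|=k$, is a connected manifold of dimension $dk$. Its complement has dimension at most $dk-2d$.

\subsection{The moment curve and the motion of roots}\label{sec:roots}

Let $\gamma(t)=(t,t^2,\dots,t^d)$. Through $u\mapsto u\circ\gamma$ we regard $\R P^d$ as the space of nonzero real polynomials of degree at most $d$, up to scale. Equivalently, it is the space of conjugation-invariant $d$-element multisets of roots in $\mathbb{C}\cup\{\infty\}$. The \emph{trace} $s\circ\gamma$ of a colouring has at most $dk$ sign changes.

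Let $\mathcal H$ be the convex set of continuous nondecreasing maps $h:\R\to\R$ with $h-\mathrm{id}$ bounded, in the uniform metric. Moving all finite roots by $x+iy\mapsto h(x)+iy$ defines a continuous map $\mathcal H\times\R P^d\to\R P^d$. It has a unique lift $\mathcal H\times S^d\to S^d$ which is the identity for $h=\mathrm{id}$. The lift is odd, so we obtain a continuous map
\[
\mathcal H\times X\to X,\qquad(h,s)\mapsto h\cdot s,
\]
which is odd in $s$. If $h$ is a homeomorphism, then $h\cdot s$ has trace $s\circ\gamma\circ h^{-1}$, and $h^{-1}\cdot(h\cdot s)=s$. (The sign of the trace is checked along the segment from $\mathrm{id}$ to $h$.)

Fix $1\leq n\leq dk$, and put $D=dk-n$ and $J_i=(i-1,i)$. The functions
\[
F_i(s)=\int_{J_i}s(\gamma(t))\,dt,\qquad i=1,\dots,n,
\]
are semialgebraic, and they are the test functions of $n$ masses. Put
\begin{equation}\label{eq:YK}
F=(F_1,\dots,F_n),\qquad Y=F^{-1}(0),\qquad K=\{s\in X:\max_i|F_i(s)|=1\}.
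\end{equation}
Thus $s\in K$ means that some $J_i$ contains no sign change of the trace. Let $I=[-1,1]$.

\begin{proposition}\label{prop:collar}
There is a map $\Psi:Y\times I^n\to X$ with $\Psi(-s,-y)=-\Psi(s,y)$ and $F(\Psi(s,y))=y$. Moreover, $\dim Y\leq D$.
\end{proposition}

\begin{proof}
Let $h=h_{s,y}$ be the identity outside $[0,n]$ and have derivative $1+y_is(\gamma(t))$ on $J_i$. Since $F_i(s)=0$, this defines an element of $\mathcal H$ fixing all integers. It depends continuously on $(s,y)$, and $h_{-s,-y}=h_{s,y}$. Put $\Psi(s,y)=h\cdot s$. For $y$ in the open cube $h$ is a homeomorphism, and
\[
F_i(h\cdot s)=\int_{J_i}s(\gamma(t))\bigl(1+y_is(\gamma(t))\bigr)\,dt=y_i .
\]
By continuity the same holds on $I^n$.

Over the open cube $\Psi$ is injective. Indeed, $s'=\Psi(s,y)$ determines $y=F(s')$, then $h^{-1}$, whose derivative on $J_i$ is $1/(1+y_is'(\gamma(t)))$, and then $s$. Hence $\dim Y+n\leq dk$.
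\end{proof}

\subsection{Desuspension}

The following is a standard consequence of the Freudenthal theorem.

\begin{proposition}\label{prop:desusp}
Let $Y$ be a finite free $\Z_2$-complex and $c\geq2$. Assume that $\dim Y\leq2c-3$, or that $\dim Y\leq2=c$. Suppose that $\varphi:Y\times I^n\to\R^{n+c}\setminus\{0\}$ satisfies $\varphi(-s,-y)=-\varphi(s,y)$, and that $\varphi(s,y)=(y,0)$ for $y\in\partial I^n$. Then there is an odd map $Y\to S^{c-1}$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the space of maps $\omega:I^n\to\R^{n+c}\setminus\{0\}$ equal to $(y,0)$ on the boundary, with the involution $\omega^*(y)=-\omega(-y)$. Then $\varphi$ is an equivariant map $Y\to\Omega$. There is also the equivariant embedding
\[
\iota:S^{c-1}\to\Omega,\qquad\iota(v)(y)=\bigl(y,(1-\|y\|_\infty)v\bigr).
\]
Retract $\R^{n+c}\setminus\{0\}$ onto the join $\partial I^n*S^{c-1}$ and collapse the disc $\partial I^n*\{v_0\}$. This identifies $\iota$, up to homotopy equivalence, with the suspension map $S^{c-1}\to\Omega^n\Sigma^nS^{c-1}$, which is $(2c-3)$-connected. So $\varphi$ can be deformed, one orbit of cells at a time, until it sends the $(2c-3)$-skeleton into $\iota(S^{c-1})$. This settles the first case. For $c=2$ the map $\iota$ is also injective on $\pi_1$, so the map from the $1$-skeleton to $S^1$ extends over the $2$-cells.
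\end{proof}

\section{Calculation of the obstructions}

\subsection{The top obstruction and the group of coinvariants}\label{sec:top}

An odd map $X\to\R^{dk}$ is \emph{in general position} if it has finitely many zeros, all lying over $B$, and is a local homeomorphism near each of them. The number of partitions of a $dk$-element set into $k$ blocks of size $d$ is
\[
N(d,k)=\prod_{i=1}^k\binom{id-1}{d-1}.
\]
Its role in Problem~\ref{prob:main} was found in \cite{HK}. If $d$ is a power of $2$, every factor is odd by Lucas' theorem. Otherwise the factor $\binom{2d-1}{d-1}=\frac12\binom{2d}{d}$ is even, so $N(d,k)$ is even for $k\geq2$.

\begin{theorem}\label{thm:top}
The number of antipodal pairs of zeros of a map in general position is congruent to $N(d,k)$ modulo $2$. An odd map $X\to S^{dk-1}$ exists if and only if $N(d,k)$ is even.
\end{theorem}

\begin{proof}
Since $\dim X=dk$, the only obstruction is the primary one, $\mathfrak o\in H^{dk}(\bar X;\mathcal Z)$, where $\mathcal Z$ is the local system $\pi_{dk-1}(S^{dk-1})$. The complement of $B$ has codimension at least $2$. So Poincar\'e duality gives
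\[
H^{dk}(\bar X;\mathcal Z)\cong H^{dk}_c(B;\mathcal Z)\cong H_0(B;\mathcal Z\otimes\mathrm{or}_B).
\]
This is the group of coinvariants of an action of $\pi_1(B)$ on $\Z$, hence it is $\Z$ or $\Z_2$. For any map in general position, $\mathfrak o$ is a sum of generators, one for each pair of zeros. In particular the parity of the number of pairs does not depend on the map.

Take the map $F$ of (\ref{eq:YK}) with $n=dk$. At a zero the trace changes sign in each $J_i$, hence exactly once, at the midpoint. So each $u_l\circ\gamma$ has $d$ simple roots, and the pairs of zeros correspond to the partitions of the midpoints into $k$ blocks of size $d$. Near a zero the roots $t_i\in J_i$ are local coordinates, and $F_i=\pm2(t_i-i+\frac12)$. Thus $F$ is in general position and has $N(d,k)$ pairs of zeros.

If $N(d,k)$ is odd, then $\mathfrak o\neq0$. If it is even, then $\mathfrak o$ is divisible by $2$. Also, the pull-back of $\mathfrak o$ to $X$ vanishes, since it obstructs the existence of a non-equivariant map. The transfer therefore gives $2\mathfrak o=0$. In $\Z$ and in $\Z_2$, a torsion element divisible by $2$ is zero.
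\end{proof}

\subsection{Equivariant maps in odd dimensions}\label{sec:odd}

Part (A) below rests on multiplication of complex polynomials, which Hopf \cite{Hopf} used to construct symmetric bilinear maps. Some extra work is needed because a doubled hyperplane is invisible in $X$.

\begin{theorem}\label{thm:odd}
(A) If $d\geq3$ is odd, there is an odd map $X_{d,k}\to S^{(d-1)k+1}$.

(B) If $d=2^a+1$ with $a\geq1$, there is no odd map $X_{d,k}\to S^{(d-1)k}$.
\end{theorem}

\begin{proof}
(A) Regard the elements of $S^d$ as linear forms in $x_0,\dots,x_d$, and let $w$ be a new variable. The set
\[
\mathcal C=\{(1-t)v^2+tw^2: v\in S^d,\ 0\leq t\leq1\}
\]
is a cone over $\R P^d$. Let $\hat X$ be the compact semialgebraic set of real polynomials
\[
\pm u_1\cdots u_{k-2i}\,q_1\cdots q_i,\qquad 0\leq 2i\leq k,\quad u_l\in S^d,\quad q_l\in\mathcal C .
\]
Taking the sign at $x_0=w=1$ gives an odd surjection $\pi:\hat X\to X$.

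Every element of $\mathcal C$ is irreducible over $\R$ or the square of a linear form, and distinct elements are coprime. By unique factorization, the fibre of $\pi$ over a colouring with $|S|=k-2i$ is the $i$-th symmetric power of $\mathcal C$. This is a contractible polyhedron. A surjection of compact polyhedra with such fibres is a homotopy equivalence \cite{Smale}. As both actions are free, $\pi$ has an odd homotopy inverse.

Now substitute $x_{2l+1}=\sqrt{-1}\,x_{2l}$ for $0\leq l\leq(d-1)/2$. No factor becomes zero. After normalizing, we get an odd map from $\hat X$ to the unit sphere of a space of complex polynomials. Up to a complex scalar, each linear factor now ranges over $\mathbb{C}P^{(d-1)/2}$. So the image is a compact semialgebraic set of dimension at most
\[
\max_i\bigl(1+(k-2i)(d-1)+i(d+1)\bigr)=(d-1)k+1 .
\]
A free $\Z_2$-complex of this dimension has an odd map to $S^{(d-1)k+1}$.

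(B) Put $e=d-1$, and suppose that there is such a map. Let $f$ be its restriction to $X_{e,k}\subset X_{d,k}$. The composition $(S^e)^k\to X_{e,k}\to S^{ek}$ factors through the null-homotopic inclusion $(S^e)^k\subset(S^d)^k$, so it has degree zero.

Replace $f$ by an odd simplicial approximation, and choose a generic $y\in S^{ek}$. Then $f$ followed by the projection to $y^\perp$ is in general position. By Theorem~\ref{thm:top} the set $f^{-1}(y)$ has an odd number of points. Over each of them lies a free orbit of the group $G$ of signed permutations with an even number of minus signs. Since $e$ is even, $G$ preserves the orientation of $(S^e)^k$. So the degree is an odd multiple of $|G|$, a contradiction.
\end{proof}

\subsection{The cohomology of $K$ and the obstructions on $Y$}\label{sec:lef}

We keep the notation (\ref{eq:YK}).

\begin{theorem}\label{thm:K}
Let $A$ be an abelian group with an involution, regarded as a local system on $\bar X$. Then $H^q(\bar K;A)=0$ whenever $2q\geq dk+n$.
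\end{theorem}

\begin{proof}
We construct a finite filtration of $\bar K$ by closed sets such that all successive differences have $H_c^q=0$ in this range. Let $\Sigma_r\subset\bar X$ be the set where the trace has exactly $r$ sign changes. Sign changes persist under small perturbations. Hence the unions $\Sigma_{\leq r}$ are closed, and the positions of the sign changes are continuous on $\Sigma_r$. Note that $\Sigma_{\leq n-1}\subset\bar K$.

\medskip
\noindent\textbf{Case 1: the sets $\bar K\cap\Sigma_r$ with $r\geq n$.} The sign of the trace near $+\infty$ trivializes $A$ over $\Sigma_r$. Let $C_r=\{t_1<\dots<t_r\}\subset\R^r$. For $t\in C_r$ let $h_t\in\mathcal H$ send $l$ to $t_l$ for $l=1,\dots,r$, be affine in between, and have slope $1$ outside $[1,r]$. Let $\Phi_r\subset\Sigma_r$ be the set where the sign changes are $1,\dots,r$. Then $(t,s)\mapsto h_t\cdot s$ is a homeomorphism $C_r\times\Phi_r\to\Sigma_r$. Under it,
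\[
\bar K\cap\Sigma_r\cong(C_r\setminus U_{r,n})\times\Phi_r ,
\]
where $U_{r,n}\subset C_r$ is the open set of tuples which meet each of $J_1,\dots,J_n$.

We claim that $U_{r,n}$ is contractible for $r\geq n$. This is clear for $n=0$. For $n\geq1$, cover it by the open subsets $\{t_l\in J_n\}$, $n\leq l\leq r$. Consider an intersection of some of these, with smallest index $l$. On it $(t_l,\dots,t_r)$ ranges over a nonempty convex set, while $t_1,\dots,t_{l-1}$ lie in $(-\infty,t_l)$ and meet each of $J_1,\dots,J_{n-1}$. Stretching $(n-1,t_l)$ onto $(n-1,\infty)$ identifies the intersection with the product of this convex set and $U_{l-1,n-1}$. By induction all intersections are contractible, and the nerve theorem proves the claim.

By Poincar\'e duality $H_c^*(U_{r,n};\Z)\to H_c^*(C_r;\Z)$ is an isomorphism. So $H_c^*(C_r\setminus U_{r,n};\Z)=0$, and the K\"unneth formula gives $H_c^*(\bar K\cap\Sigma_r;A)=0$.

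\medskip
\noindent\textbf{Case 2: the set $\Sigma_{\leq n-1}$.} Describe its points by sets $S\subset\R P^d$ of polynomials, and let $R(P)\subset\R$ be the set of sign changes of $P$. The pair $\bigl(|S|,\sum_{P\in S}|R(P)|\bigr)$, ordered lexicographically, defines a closed filtration. Let $T$ be one of its differences. On $T$ the members $P$ of $S$ and the sets $R(P)$ vary continuously, and $|R(P)|$ is locally constant. Write
\[
P(x)=Q_P(x)\prod_{t\in R(P)}(x-t),\qquad Q_P\geq0,\qquad\int_0^1Q_P=1 .
\]
The normalized nonnegative polynomials of degree at most $d-|R(P)|$ form a compact convex set. In each of these finitely many convex sets fix a relative interior point as a centre. Let $\|\cdot\|$ denote the gauge function about the centre, taken to be $0$ if the set is a point. Then $\beta(S)=\max_{P\in S}\|Q_P\|\in[0,1]$, with $\beta(\emptyset)=0$, is continuous on $T$.

A simultaneous dilation of all $Q_P$ about the centres preserves the sets $R(P)$ and keeps distinct polynomials distinct. Therefore
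\[
\{\beta>0\}\cong(0,1]\times\{\beta=1\},
\]
and this open subset of $T$ has no compactly supported cohomology, for any local coefficients.

On $\{\beta=0\}$ the set $S$ is determined, up to finitely many choices, by the union of the sets $R(P)$. These sets have at most $dk$ elements in total. A point lying in only one of them is a sign change of the trace, so there are at most $n-1$ such points. The union thus has at most $(dk+n-1)/2$ points. This number bounds the dimension of the semialgebraic set $\{\beta=0\}$.
\end{proof}

\begin{proposition}\label{prop:lef}
Let $c\geq2$, and assume that $D\leq2c-3$ or $D=c=2$. If there is an odd map $f:X\to S^{n+c-1}$, then there is an odd map $Y\to S^{c-1}$.
\end{proposition}

\begin{proof}
Both $f$ and $(F,0)$ map $K$ to $\R^{n+c}\setminus\{0\}$. The obstructions to an odd homotopy between them lie in the groups $H^q(\bar K;\pi_q(S^{n+c-1}))$ with $q\geq n+c-1$. For these $q$ we have $2q\geq2n+D=dk+n$, so the groups vanish by Theorem~\ref{thm:K}. Extending the homotopy, we get an odd map $f':X\to\R^{n+c}\setminus\{0\}$ which equals $(F,0)$ on $K$. The map $\Psi$ of Proposition~\ref{prop:collar} sends $Y\times\partial I^n$ into $K$. Now apply Proposition~\ref{prop:desusp} to $f'\circ\Psi$.
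\end{proof}

\subsection{From equivariant maps to measures}\label{sec:real}

\begin{theorem}\label{thm:real}
Let $Y\subset X$ be the set of colourings that bisect given masses $\mu_1,\dots,\mu_n$. Assume that $D=dk-n$ satisfies $0\leq2D<n$. If there is an odd map $g:Y\to S^{c-1}$, then $m(d,k)<n+c$.
\end{theorem}

\begin{proof}
We may assume that $Y\neq\emptyset$. By the Tietze theorem and symmetrization, $g$ extends to an odd map $Y_\eta\to S^{c-1}$ for some $\eta>0$, where $Y_\eta=\{s:\max_i|F_{\mu_i}(s)|\leq\eta\}$. Fix $0<\theta<1/n$.

\medskip
\noindent\textbf{Step 1: test balls.} There are open balls $B_1,\dots,B_b\subset\R^d$ with the following property.
\begin{itemize}
\item[($*$)] If $s,s'\in Y_\eta$ and $|g(s)-g(s')|\geq\theta$, then $s$ and $s'$ are constant and opposite on some $B_l$.
\end{itemize}
Indeed, the pairs of $k$-tuples representing such $s,s'$ form a compact set. For each pair there is a closed ball, avoiding all its hyperplanes, on which the colours differ. The same ball works for all nearby pairs.

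\medskip
\noindent\textbf{Step 2: short arcs.} For each $i=1,\dots,n$ choose two finite sets, so that all $2n$ sets are disjoint. The set $T_i$ consists of one point $p_{il}\in B_l$ for each $l$. The set $A_i$ has a large odd number of points, and its uniform measure is weakly close to $\mu_i$. Through each chosen point $p$ draw a curve $t\mapsto p+L_p\gamma(t)$, where $L_p$ is an invertible matrix.

An affine function vanishes to order $e\geq1$ along this curve at $t=0$ exactly when it vanishes at $p$ and its linear part kills the first $e-1$ columns of $L_p$. For orders $e_p\geq0$ with $\sum e_p=d+1$ these are $d+1$ linear conditions, which are independent for generic points and matrices. We make such a generic choice. For small $\rho>0$ every hyperplane then has at most $d$ intersections in total with the arcs
\[
\Gamma_p(\tau)=p+L_p\gamma(\rho\tau),\qquad-1\leq\tau\leq1 .
\]
Otherwise a limit as $\rho\to0$ would give some $u\in S^d$ with total order of vanishing at least $d+1$. Consequently \emph{every colouring has at most $dk$ sign changes on all arcs together}. We also take $\rho$ so small that $\Gamma_{p_{il}}\subset B_l$.

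Let $\lambda_p$ be the mass on $\Gamma_p$ given by $d\tau/2$, and put
\[
\kappa_i=\sum_{l=1}^b2^{-l-2}\lambda_{p_{il}},\qquad\mu_i'=\kappa_i+\sum_{p\in A_i}\lambda_p .
\]
The choices can be made so that the normalization of $\mu_i'$ is as close to $\mu_i$ as we wish. By Proposition~\ref{prop:basic}(B) we may assume that every colouring which bisects all $\mu_i'$ lies in $Y_\eta$.

\medskip
\noindent\textbf{Step 3: the code.} We always have $|F_{\kappa_i}|<1/4$. Call $s\in Y_\eta$ \emph{$i$-clear} if it has no sign change on the arcs of $T_i$. For such $s$, the number $-F_{\kappa_i}(s)$ takes finitely many values, is nonzero, and determines the colours of these arcs. By ($*$), two $i$-clear colourings with the same value have $|g(s)-g(s')|<\theta$.

For each positive value $z$ choose an $i$-clear colouring $s_z$ with that value. Choose a smooth odd map $\psi_i:[-1,1]\to\R^c$ with
\[
\psi_i(z)=g(s_z),\qquad|\psi_i|\leq1,\qquad\psi_i(\tau)=0\ \text{ for }|\tau|\geq1/4 .
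\]
Then
\begin{equation}\label{eq:code}
|\psi_i(-F_{\kappa_i}(s))-g(s)|<\theta\qquad\text{for every $i$-clear }s .
\end{equation}
Define $\R^c$-valued charges
\[
\nu_i=\sum_{p\in A_i}\frac{d\psi_i}{d\tau}\,\lambda_p,\qquad\nu=\nu_1+\dots+\nu_n .
\]

\medskip
\noindent\textbf{Step 4: the vote.} Suppose that $s$ bisects all $\mu_i'$. We show that $F_\nu(s)\neq0$.

Fix $i$. Let $\tau_1,\dots,\tau_r\in(-1,1)$ be the parameters of the sign changes of $s$ on the arcs of $A_i$, and let $\epsilon_l$ be the colour just before the $l$-th change. Integration by parts on each arc gives
\[
F_{\nu_i}(s)=\sum_{l=1}^r\psi_i(\epsilon_l\tau_l),\qquad 0=F_{\mu_i'}(s)=F_{\kappa_i}(s)+\sum_{l=1}^r\epsilon_l\tau_l+E .
\]
Here $E$ is the sum, over the arcs of $A_i$, of the mean of the colours at the two ends. This mean is $0$ on an arc with an odd number of sign changes and $\pm1$ on the others. Since $|A_i|$ is odd, $E$ is an integer and $E\equiv r+1\pmod2$. We conclude the following.
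\begin{itemize}
\item The value $r=0$ is impossible, because $|F_{\kappa_i}(s)|<1$.
\item If $r=1$, then $E$ is even and $|E|<2$. So $E=0$ and $F_{\nu_i}(s)=\psi_i(-F_{\kappa_i}(s))$.
\item If $r=2$, then $|E|\geq1$, so some $|\tau_l|$ is at least $1/4$. Hence $|F_{\nu_i}(s)|\leq1$.
\item In all cases $|F_{\nu_i}(s)|\leq r$.
\end{itemize}

Let $1+e_i$ be the number of sign changes of $s$ on the arcs of $A_i\cup T_i$. Then $e_i\geq0$, and $\sum e_i\leq dk-n=D$ by Step 2. We claim that
\[
\langle F_{\nu_i}(s),g(s)\rangle\geq1-\theta-2e_i .
\]
If $e_i=0$, then $r=1$ and $s$ is $i$-clear, so this follows from (\ref{eq:code}). If $e_i=1$, then $r\leq2$ and the left side is at least $-1$. If $e_i\geq2$, it is at least $-1-e_i\geq1-2e_i$. Summing over $i$,
\[
\langle F_\nu(s),g(s)\rangle\geq n-2D-n\theta>0 .
\]
So no colouring bisects $\mu_1',\dots,\mu_n'$ and the $c$ components of $\nu$. Proposition~\ref{prop:basic}(C) turns these into $n+c$ masses.
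\end{proof}

\subsection{The main theorems}

We can now answer the second question of Problem~\ref{prob:equiv} in a range, and apply the answer to Problem~\ref{prob:main}.

\begin{theorem}\label{thm:equiv}
Assume that $6j\geq5dk+10$, or that $j=dk\geq7$. Then $m(d,k)\geq j$ if and only if there is no odd map $X_{d,k}\to S^{j-1}$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:basic}(A). Conversely, suppose that the map exists. Since $m(d,k)\leq dk$, we may assume that $\delta=dk-j\geq0$.

In the first case put $D=2\delta+3$ and $c=\delta+3$. In the second case put $D=c=2$. In both cases $n=dk-D$ satisfies $n+c=j$, and the hypothesis says exactly that $n>2D$. Proposition~\ref{prop:lef} gives an odd map $Y\to S^{c-1}$, and Theorem~\ref{thm:real} gives $m(d,k)<j$.
\end{proof}

\begin{theorem}\label{thm:main}
(A) For $k\geq2$, $m(d,k)=dk$ if and only if $d$ is a power of $2$.

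(B) If $d\geq3$ is odd, then
\[
m(d,k)\leq\max\Bigl\{(d-1)k+1,\ \Bigl\lceil\frac{5dk+4}{6}\Bigr\rceil\Bigr\}.
\]
In particular, $m(d,k)\leq(d-1)k+1$ for all odd $d\geq7$.

(C) If $a\geq1$, then $m(2^a+1,k)\geq2^ak+1$. Equality holds for all $a\geq3$ and all $k$.
\end{theorem}

\begin{proof}
(A) For powers of $2$ this is the theorem of \cite{HK}. Otherwise $N(d,k)$ is even, and Theorem~\ref{thm:top} gives an odd map $X\to S^{dk-1}$. If $dk\geq7$, Theorem~\ref{thm:equiv} yields $m(d,k)<dk$. The only remaining pair is $(d,k)=(3,2)$, which is treated in Section~\ref{sec:six}.

(B) Let $j-1$ be the stated maximum. Then $6j\geq5dk+10$, and an odd map $X\to S^{j-1}$ exists by Theorem~\ref{thm:odd}(A). Apply Theorem~\ref{thm:equiv}. The first term is the maximum as soon as $dk\geq6k-2$.

(C) The lower bound follows from Theorem~\ref{thm:odd}(B) and Proposition~\ref{prop:basic}(A); for odd $k$ it is due to \cite{BBKK}. The upper bound is (B).
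\end{proof}

\begin{remark}
All counterexamples can be taken with smooth, compactly supported densities. We have not determined $m(d,k)$ in every dimension. For instance, in $\R^3$ our bounds are
\[
2k+1\leq m(3,k)\leq\lceil5k/2\rceil+1,
\]
and for even $d$ that is not a power of $2$ we only prove $m(d,k)<dk$ for $k\geq2$.
\end{remark}

\section{Appendix}

Here we identify $\R^d$ with an open hemisphere of $S^d$ by central projection whenever this is convenient. Both examples below perturb a rotationally symmetric mass, a device also used in \cite{Sob}.

\subsection{Six masses in $\R^3$}\label{sec:six}

We show that $m(3,2)<6$. This small case is included to make the proof complete, and we claim no priority for it (cf.\ \cite{HS}).

Let $\sigma$ be the uniform measure on $S^3\subset\mathbb H$. The colourings are the even functions $s(x)=\sgn(\langle u,x\rangle\langle v,x\rangle)$ with $u,v\in S^3$, so we may integrate over the whole sphere. The colouring bisects $\sigma$ exactly when $u\perp v$. In that case, expansion in an orthonormal basis containing $u$ and $v$ gives, for every symmetric bilinear form $M$,
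\[
\int s(x)M(x,x)\,d\sigma=C\,M(u,v),\qquad C=2\int|x_0x_1|\,d\sigma>0 .
\]
By Proposition~\ref{prop:basic}(C) it suffices to find five symmetric forms with no common zero on orthonormal pairs.

Let $e_1,e_2,e_3$ be the imaginary units. The forms $M_{\alpha\beta}(u,v)=\langle e_\alpha u,ve_\beta\rangle$ are symmetric. For an orthonormal pair, $a=\bar uv$ is a unit imaginary quaternion, and
\[
M_{\alpha\beta}(u,v)=\langle\bar ue_\alpha u,\ a\times e_\beta\rangle .
\]
So the matrix $\mathbf M$ of these values satisfies $\mathbf M^T\mathbf M=\mathrm{Id}-aa^T$, which is a projection of rank $2$. Take the five forms
\[
M_{13},\quad M_{23},\quad M_{32},\quad M_{11}-2M_{22},\quad M_{21}+2M_{12}.
\]
If all of them vanish, then
\[
\mathbf M=\begin{pmatrix}2p&-q&0\\2q&p&0\\y&0&z\end{pmatrix}.
\]
Rank $2$ forces $(p,q)\neq(0,0)$ and $z=0$. Then $\mathbf M^T\mathbf M$ has the two distinct positive eigenvalues $4(p^2+q^2)+y^2$ and $p^2+q^2$, a contradiction.

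\subsection{Parallel hyperplanes}

Sober\'on and Takahashi \cite{ST} conjectured that any $d+k-1$ masses in $\R^d$ can be bisected by the colouring of at most $k$ parallel hyperplanes. Hubard and Sober\'on \cite{HS} proved this when the Stirling number of the second kind $S(d+k-1,k)$ is odd.

\begin{theorem}\label{thm:parallel}
(A) The conjecture holds for $(d,k)$ if and only if $S(d+k-1,k)$ is odd.

(B) If $2^{d-1}$ divides $\lceil k/2\rceil$, then some $k+1$ masses in $\R^d$ cannot be bisected by at most $k$ parallel hyperplanes.
\end{theorem}

\begin{proof}
Put $b=\lceil k/2\rceil$. Let $E$ be the sum of $b$ tautological and $k-b$ trivial line bundles over $\R P^{d-1}$. We first show that \emph{if $E$ embeds in the trivial bundle of rank $r$, then some $r+1$ masses cannot be bisected.}

The embedding gives pointwise linearly independent maps $a_1,\dots,a_k:S^{d-1}\to\R^r$ with $a_i(-v)=(-1)^ia_i(v)$. Let $G$ be the standard Gaussian measure on $\R$, and let $H_i$ be its orthogonal (Hermite) polynomials. For $v\in S^{d-1}$ and a bounded measurable $\chi:\R\to\R$ put
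\[
\Lambda(v,\chi)=\sum_{i=1}^ka_i(v)\int\chi H_i\,dG .
\]
Given $u\in S^d$, write $\sgn u(x)=\chi(\langle v,x\rangle)$ and put $\phi(u)=\Lambda(v,\chi)$. This does not depend on the sign of $v$, and it tends to $0$ as $u$ tends to a constant. So $\phi:S^d\to\R^r$ is continuous and odd.

The integral operator on $S^d$ with kernel $\sgn\langle u,x\rangle$ multiplies each spherical harmonic of odd degree by a nonzero number \cite[Section 3.4]{Gro}. Hence $\phi$ is a uniform limit of maps $u\mapsto\int\sgn u\,d\nu$, where $\nu$ is an $\R^r$-valued charge.

A colouring by parallel hyperplanes has the form $s(x)=\chi(\langle v,x\rangle)$, where $\chi$ is the sign of a nonzero polynomial of degree at most $k$. It is a sum of at most $k+1$ functions $\sgn u$ which depend only on $\langle v,x\rangle$. So $F_\nu(s)$ can be made uniformly close to $\Lambda(v,\chi)$. The function $\chi$ is not orthogonal to all of $H_0,\dots,H_k$, and therefore
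\[
\Bigl(\int\chi\,dG,\ \Lambda(v,\chi)\Bigr)\neq0 .
\]
By compactness, the standard Gaussian mass on $\R^d$ and the $r$ components of a suitable $\nu$ have no common bisection by parallel hyperplanes. Proposition~\ref{prop:basic}(C) gives the required masses.

(A) The number $S(d+k-1,k)$ is the coefficient of $x^{d-1}$ in $\prod_{i=1}^k(1-ix)^{-1}$, which equals $(1+x)^{-b}$ modulo $2$. Thus its parity is the Stiefel--Whitney number $w_{d-1}(-E)$. Assume that it is even. We need an embedding with $r=d+k-2$.

For $d=2$ the bundle $E$ is orientable, hence trivial. For $d\geq3$ the only obstruction lies in the top cohomology of $\R P^{d-1}$ with local coefficients $\pi_{d-2}(V_k(\R^r))$, which are $\Z$ or $\Z_2$. Its reduction modulo $2$ is $w_{d-1}(-E)=0$. As in Theorem~\ref{thm:top}, the group of coinvariants is $\Z$ or $\Z_2$. The obstruction is torsion by the transfer, since $E$ is trivial over $S^{d-1}$. So it vanishes. The converse is the result of \cite{HS} quoted above.

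(B) Under this hypothesis $\R^b$ is a module over the Clifford algebra with $d-1$ generators. The resulting orthogonal multiplication $\R^d\times\R^b\to\R^b$ trivializes $E$, so we can take $r=k$.
\end{proof}

\end{document}
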